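\documentclass[10pt]{article}
\usepackage{amssymb,amscd,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\oM}{\overline M}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Soc}{Soc}

\begin{document}
\begin{center}
{\Large Sharp Splitting Theorems for Local Cohomology\\
and their Applications}
\footnote[1]{{\bf AMS Classification 2020:} 13D45; 13H10.}
\end{center}
\begin{center}
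Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a finitely generated module over a Noetherian ring $R$, and suppose that $\fa^nH^i_\fa(M)=0$ for an ideal $\fa$ and one index $i$. We prove that, for every $\fa$-filter regular element $x\in\fa^{n+1}$, the sequence
$$0\to H^i_\fa(M)\to H^i_\fa(M/xM)\to 0:_{H^{i+1}_\fa(M)}x\to0$$
stays exact under all the functors $\Hom_R(R/\fa^k,\bullet)$, and that the resulting sequence splits if $x\in\fa^{n+k}$. The splitting theorem of N.T. Cuong and P.H. Quy is the case $k=n$ of the second assertion. Over an arbitrary local ring we extend their later splitting theorem from parameter elements in $\fb(M)^3$ to those in $\fa(M)+\fb(M)^2$. The exponents $n+1$, $n+k$ and $2$ are shown to be optimal. For generalized Cohen-Macaulay modules it follows that the known bound $2n$ for standard parameter ideals, and for the constancy of the index of reducibility, can be replaced by the sharp bound $n+1$.
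\end{abstract}

\section{Introduction}

Let $R$ be a commutative Noetherian ring, $\fa$ an ideal and $M$ a finitely generated $R$-module. An element $x\in\fa$ is $\fa$-filter regular on $M$ if $0:_Mx$ is $\fa$-torsion. If $\fa^nH^i_\fa(M)=0$, then every such element $x\in\fa^n$ gives an exact sequence
\begin{equation}\label{ses}
0\longrightarrow H^i_\fa(M)\longrightarrow H^i_\fa(M/xM)\overset{\delta}{\longrightarrow}0:_{H^{i+1}_\fa(M)}x\longrightarrow0.
\end{equation}
The main example is that of a generalized Cohen-Macaulay module over a local ring $(R,\fm)$, where a power $\fm^n$ kills $H^i_\fm(M)$ for all $i<\dim M$ and all systems of parameters are filter regular sequences (see \cite{CST,T}).

N.T. Cuong and P.H. Quy \cite[Theorem 1.1]{CQ1} proved the following. If $\fa^nH^i_\fa(M)=0$ for all $i<t$ and $x\in\fa^{2n}$, then \eqref{ses} splits for $i<t-1$, and for $i=t-1$ it becomes split exact after applying $\Hom_R(R/\fa^n,\bullet)$. They deduced formulas for associated primes and for the index of reducibility, valid for sequences in $\fa^{2n}$. The same exponent occurs in the known criterion for standard parameter ideals (see \cite[Section 4]{QS}). One is led to the following problem.\\
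{\bf Question.} What are the best exponents in the splitting theorem and in its applications?

It turns out that the two answers differ. The splitting takes place in steps, which begin at $\fa^{n+1}$ and are completed at $\fa^{2n}$, and the applications just mentioned need only the first step.

\begin{theorem}\label{A}
Let $M$ be a finitely generated module over a Noetherian ring $R$ and $\fa$ an ideal. Let $i\ge0$ and $n\ge1$ be integers with $\fa^nH^i_\fa(M)=0$, and let $x\in\fa^{n+1}$ be an $\fa$-filter regular element of $M$.

\noindent{\rm(i)} For every $k\ge1$, the following sequence induced by \eqref{ses} is exact:
\begin{equation}\label{layer}
0\to0:_{H^i_\fa(M)}\fa^k\to0:_{H^i_\fa(M/xM)}\fa^k\to0:_{H^{i+1}_\fa(M)}(\fa^k+xR)\to0.
\end{equation}

\noindent{\rm(ii)} If $x\in\fa^{n+k}$, then \eqref{layer} splits, so that
\begin{equation}\label{iso}
0:_{H^i_\fa(M/xM)}\fa^k\cong(0:_{H^i_\fa(M)}\fa^k)\oplus(0:_{H^{i+1}_\fa(M)}\fa^k).
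\end{equation}
\end{theorem}

The hypothesis concerns a single local cohomology module. If $\fa^n$ also kills $H^{i+1}_\fa(M)$, then for $k=n$ the sequences \eqref{ses} and \eqref{layer} have the same outer terms, hence the same middle term. Thus (i) gives
\begin{equation}\label{kill}
\fa^nH^i_\fa(M/xM)=0
\end{equation}
already for $x\in\fa^{n+1}$, and (ii) with $k=n$ gives both assertions of \cite[Theorem 1.1]{CQ1}.

There is a later splitting theorem for modules whose local cohomology is not finitely generated. Let $(R,\fm)$ be local and $d=\dim M>0$. Put
$$\fa(M)=\prod_{j=0}^{d-1}\Ann H^j_\fm(M),\qquad
\fb(M)=\bigcap\Ann\big(0:_{M/(x_1,\ldots,x_{j-1})M}x_j\big),$$
the intersection being taken over all systems of parameters $x_1,\ldots,x_d$ of $M$ and all $1\le j\le d$. P. Schenzel \cite[Satz 2.4.5]{Sch} showed that $\fa(M)\subseteq\fb(M)$. Parameter elements in $\fa(M)$ are called $p$-standard \cite{C}. Let $U_M(0)$ be the largest submodule of $M$ of dimension less than $d$. For quotients of Cohen-Macaulay rings, Cuong and Quy \cite[Theorem 1.1 and Section 3]{CQ2} proved that the sequences \eqref{ses2} below are exact for $x\in\fb(M)^2$ and split for $x\in\fb(M)^3$. We lower both exponents, include all $p$-standard elements, and make no assumption on the local ring.

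\begin{theorem}\label{B}
Let $M$ be a finitely generated module of dimension $d>0$ over a Noetherian local ring $R$, and $x$ a parameter element of $M$. Let $I$ be a proper ideal, $t=d-\dim M/IM$ and $\oM=M/U_M(0)$.

\noindent{\rm(i)} If $x\in\fb(M)$, then for all $i<t-1$ there are exact sequences
\begin{equation}\label{ses2}
0\longrightarrow H^i_I(M)\longrightarrow H^i_I(M/xM)\longrightarrow H^{i+1}_I(\oM)\longrightarrow0.
\end{equation}

\noindent{\rm(ii)} If $x\in\fa(M)+\fb(M)^2$, then these sequences split.

\noindent{\rm(iii)} If $\fc$ is an ideal and $x\in\fc\,\fb(M)$, then for all $i<t$
$$0:_{H^i_I(M/xM)}\fc\cong(0:_{H^i_I(M)}\fc)\oplus(0:_{H^{i+1}_I(\oM)}\fc).$$
\end{theorem}

One would like the full splitting to hold for $x\in\fa^{n+1}$, or for $x\in\fb(M)$. Both statements are false. In fact, one family of modules shows that the exponents above are optimal.

\begin{theorem}\label{C}
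Let $R=K[[u_1,\ldots,u_d]]$, where $K$ is a field and $d\ge2$. Let $0\le i\le d-2$ and $s\ge n\ge1$. There is a generalized Cohen-Macaulay $R$-module $M$ of dimension $d$ with
$$\fm^nH^i_\fm(M)=0,\qquad H^{i+1}_\fm(M)\cong\fm^n/\fm^{n+s},$$
and $H^j_\fm(M)=0$ for all other $j<d$, such that the following hold for $\fa=\fm$ and every nonzero $x\in\fm^n$.

\noindent{\rm(i)} For $1\le k\le n$, the sequence \eqref{layer} is exact if and only if $x\in\fm^{n+1}$.

\noindent{\rm(ii)} For $1\le k\le s$, an isomorphism \eqref{iso} exists if and only if $x\in\fm^{n+k}$.

\noindent Moreover, if $d=2$ and $s=n$, then $\fm^{n+1}\subseteq\fb(M)$.
\end{theorem}

The case $k=s=n$ shows that the exponent $2n$ for the full splitting in \cite{CQ1} cannot be lowered. For $d=2$ and $s=n\ge2$, the splitting fails for $u_1^{2n-1}\in\fm^{n-2}\fb(M)$. So in Theorem \ref{B}(ii) the ideal $\fb(M)^2$ cannot be replaced by $\fb(M)$, nor by $\fm^c\fb(M)$ for any fixed $c$.

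The proofs rest on two ways of lifting classes through the connecting homomorphism, which are given in the next section. The first produces a section from a factorization of the multiplication by $x$. The second uses the fact that the relations among the monomials of a fixed degree are generated by linear ones; this is the origin of the exponent $n+1$. Theorems \ref{A} and \ref{B} are proved in Section 3 and Theorem \ref{C} in Section 4. The last section contains the applications. For standard facts on local cohomology we refer to \cite{BS}.

\section{The connecting homomorphism}

In this section $I$ is an ideal of a Noetherian ring $R$. We write $D^+(R)$ for the derived category of bounded below complexes, and $H^i_I(X)$ for the cohomology of $\mathbf R\Gamma_I(X)$. A {\it section} of a homomorphism $\delta:A\to B$ {\it over} a submodule $Z\subseteq B$ is a homomorphism $\sigma:Z\to A$ such that $\delta\sigma$ is the inclusion.

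The first proposition extends the diagram argument of \cite[Proposition 2.1]{CQ1}, which treats a product of two elements and was applied to socles in \cite[Section 3]{ST}. Here the middle term of the factorization is arbitrary.

\begin{proposition}\label{factor}
Let $0\to M'\overset{f}{\to}M\to M''\to0$ be an exact sequence of $R$-modules. Suppose that $f$ factors in $D^+(R)$ as $M'\overset{\alpha}{\to}X\overset{\beta}{\to}M$ with $H^i_I(\beta)=0$. Then $H^i_I(M)\to H^i_I(M'')$ is injective, and $\delta:H^i_I(M'')\to H^{i+1}_I(M')$ has a section over $Z=\ker H^{i+1}_I(\alpha)$.
\end{proposition}

\begin{proof}
The first assertion holds because $H^i_I(f)=0$. Complete $\alpha$ to an exact triangle $M'\to X\to Y\to M'[1]$. The pair $(\mathrm{id},\beta)$ extends to a morphism $(\mathrm{id},\beta,\gamma)$ from this triangle to $M'\to M\to M''\to M'[1]$. We obtain a commutative diagram with exact rows
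$$\begin{CD}
H^i_I(X)@>>>H^i_I(Y)@>>>Z@>>>0\\
@V0VV @VV{H^i_I(\gamma)}V @VVV\\
H^i_I(M)@>>>H^i_I(M'')@>\delta>>H^{i+1}_I(M'),
\end{CD}$$
whose last vertical map is the inclusion. Hence $H^i_I(\gamma)$ vanishes on the image of $H^i_I(X)$ and induces the required section.
\end{proof}

Let $U$ be a submodule of $M$ and $\oM=M/U$. For $b\in\Ann U$ we denote by $\mu_b:\oM\to M$ the map $m+U\mapsto bm$. If $0:_Mx=U$, we have the exact sequence
\begin{equation}\label{mu}
0\longrightarrow\oM\overset{\mu_x}{\longrightarrow}M\longrightarrow M/xM\longrightarrow0.
\end{equation}

\begin{corollary}\label{product}
Let $\fb\subseteq\Ann U$ be an ideal such that $H^i_I(\mu_b)=0$ for all $b\in\fb$. Let $\fc$ be any ideal and $x\in\fb\fc$ an element with $0:_Mx=U$. Then \eqref{mu} induces a split exact sequence
$$0\to0:_{H^i_I(M)}\fc\to0:_{H^i_I(M/xM)}\fc\to0:_{H^{i+1}_I(\oM)}\fc\to0.$$
\end{corollary}

\begin{proof}
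Write $x=b_1c_1+\cdots+b_rc_r$ with $b_l\in\fb$ and $c_l\in\fc$. Then $\mu_x$ is the composite of $\alpha=(c_1,\ldots,c_r):\oM\to\oM^r$ and $\beta=(\mu_{b_1},\ldots,\mu_{b_r}):\oM^r\to M$. We have $H^i_I(\beta)=0$, and the kernel of $H^{i+1}_I(\alpha)$ contains $0:_{H^{i+1}_I(\oM)}\fc$. By Proposition \ref{factor} the sequence is left exact and $\delta$ has a section over its last term. The image of this section is killed by $\fc$, so it lies in the middle term.
\end{proof}

The next result lifts individual classes in a range where sections need not exist.

\begin{proposition}\label{lift}
Let $(C,\partial)$ be a complex of $R$-modules and $\fa$ an ideal with $\fa^nH^i(C)=0$. Let $x\in\fa^{n+1}$ and $k\ge1$, and let $z\in C^{i+1}$ be a cocycle whose class is killed by $\fa^k+xR$. Then there is $w\in C^i$ such that
$$\partial w=xz\quad\text{and}\quad\fa^kw\subseteq xC^i+\partial C^{i-1}.$$
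\end{proposition}

\begin{proof}
Let $\fa=(a_1,\ldots,a_r)$. We use multi-indices $\alpha\in\mathbb N^r$, ordered componentwise, and write $e_1,\ldots,e_r$ for the unit vectors. The sign $\equiv$ denotes congruence modulo $\partial C^{i-1}$. By hypothesis, $cv\equiv0$ for every $c\in\fa^n$ and every cocycle $v\in C^i$. For each $\alpha$ with $|\alpha|=k$, choose $w_\alpha\in C^i$ with $\partial w_\alpha=a^\alpha z$. We claim that
\begin{equation}\label{exchange}
a^{\lambda-\alpha}w_\alpha\equiv a^{\lambda-\beta}w_\beta
\end{equation}
whenever $|\lambda|=n+k+1$, $|\alpha|=|\beta|=k$ and $\alpha,\beta\le\lambda$.

Indeed, if $\alpha\ne\beta$, choose $p,q$ with $\alpha_p<\beta_p$ and $\alpha_q>\beta_q$, and put $\alpha'=\alpha+e_p-e_q$. Then $\alpha'\le\alpha+e_p\le\lambda$, and $v=a_pw_\alpha-a_qw_{\alpha'}$ is a cocycle. Since $|\lambda-\alpha-e_p|=n$, we have
$$a^{\lambda-\alpha}w_\alpha-a^{\lambda-\alpha'}w_{\alpha'}=a^{\lambda-\alpha-e_p}v\equiv0.$$
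The claim follows by induction on $\sum_j|\alpha_j-\beta_j|$.

Write $x=\sum_{|\gamma|=n+1}c_\gamma a^\gamma$ with $c_\gamma\in R$. It suffices to find $w$ with $\partial w=xz$ and $a^\beta w\equiv xw_\beta$ for all $\beta$ with $|\beta|=k$.

Suppose first that $k\le n+1$. For each $\gamma$ choose $\alpha(\gamma)\le\gamma$ with $|\alpha(\gamma)|=k$, and set $w=\sum_\gamma c_\gamma a^{\gamma-\alpha(\gamma)}w_{\alpha(\gamma)}$. Then $\partial w=xz$, and \eqref{exchange} with $\lambda=\beta+\gamma$ gives
$$a^\beta w=\sum_\gamma c_\gamma a^{\beta+\gamma-\alpha(\gamma)}w_{\alpha(\gamma)}\equiv\sum_\gamma c_\gamma a^\gamma w_\beta=xw_\beta.$$

Suppose now that $k>n+1$. Take any $w$ with $\partial w=xz$. Given $\beta$, write $\beta=\beta'+\epsilon$ with $\beta',\epsilon\in\mathbb N^r$ and $|\beta'|=n+1$. The element $a^\epsilon w-\sum_\gamma c_\gamma w_{\gamma+\epsilon}$ is a cocycle. Multiplying it by $a^{\beta'}\in\fa^n$ and using \eqref{exchange}, again with $\lambda=\beta+\gamma$, we get
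$$a^\beta w\equiv\sum_\gamma c_\gamma a^{\beta'}w_{\gamma+\epsilon}\equiv\sum_\gamma c_\gamma a^\gamma w_\beta=xw_\beta,$$
as required.
\end{proof}

\section{The proofs of the splitting theorems}

\begin{proof}[Proof of Theorem \ref{A}]
Put $U=0:_Mx$ and $\oM=M/U$. As $U$ is $\fa$-torsion, $H^j_\fa(M)\to H^j_\fa(\oM)$ is surjective for $j=0$ and bijective for $j>0$. Since $xH^i_\fa(M)=0$, it follows that $H^i_\fa(\mu_x)=0$, and \eqref{mu} yields \eqref{ses}.

(i) Only the surjectivity in \eqref{layer} needs proof. Let $C$ be the \v Cech complex of $M$ on generators of $\fa$, so that $C/xC$ is the \v Cech complex of $M/xM$. Given a class $[z]\in H^{i+1}_\fa(M)$ killed by $\fa^k+xR$, take $w$ as in Proposition \ref{lift}. It defines a class $[w]\in H^i(C/xC)$ which is killed by $\fa^k$, and $\delta[w]=[z]$ by the definition of the connecting homomorphism.

(ii) If $i=0$, then $U=H^0_\fa(M)$ is killed by $\fa^n$ and $H^0_\fa(\oM)=0$. If $i>0$, put $M'=M/H^0_\fa(M)$. The surjections $M\to M'$ and $M/xM\to M'/xM'$ have $\fa$-torsion kernels, so they identify the sequences \eqref{ses} for $M$ and for $M'$. We may therefore replace $M$ by $M'$, and then $U=0$. In both cases $\fa^nU=0$ and $H^i_\fa(\mu_b)=0$ for all $b\in\fa^n$. Now apply Corollary \ref{product} with $I=\fa$, $\fb=\fa^n$ and $\fc=\fa^k$.
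\end{proof}

In the rest of this section we keep the notation of Theorem \ref{B} and put $U=U_M(0)$. We need two lemmas. It is shown in \cite[Section 3]{CQ2}, by means of an isomorphism of Nagel and Schenzel \cite{NS}, that $\fb(M)$ kills $H^i_I(M)$ for $i<t$. The first lemma refines that argument so that it applies to the maps $\mu_b$. This saves one factor $\fb(M)$.

\begin{lemma}\label{ghost}
We have $\fb(M)U=0$, and $H^i_I(\mu_b)=0$ for all $b\in\fb(M)$ and $i<t$. In particular, $\fb(M)H^i_I(\oM)=0$ for all $i<t$.
\end{lemma}

\begin{proof}
We begin with an observation. Let $y_1,\ldots,y_i$, with $i<d$, be part of a system of parameters of $M$, and let $V$ be a submodule of $M/(y_1,\ldots,y_i)M$ of dimension less than $d-i$. By prime avoidance, $V$ is killed by a parameter element of $M/(y_1,\ldots,y_i)M$. Hence $\fb(M)V=0$. For $i=0$ this gives $\fb(M)U=0$.

Fix $0\le i<t$. Choose $y_1,\ldots,y_i\in I$ successively so that, for $N=M$ and for $N=U$, the element $y_j$ avoids all associated primes of $N/(y_1,\ldots,y_{j-1})N$ which do not contain $I$. By induction on $j$,
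$$\dim N/(y_1,\ldots,y_j)N\le\max\{\dim N-j,\ d-t\}.$$
Put $J_s=(y_1^s,\ldots,y_i^s)$ and $J=J_1$. It follows that $y_1^s,\ldots,y_i^s$ is part of a system of parameters of $M$ and that $\dim U/J_sU<d-i$, for all $s\ge1$.

If $\fp\not\supseteq I$, then $y_1,\ldots,y_i$ is a possibly improper regular sequence on $M_\fp$. So $H^q_J(M)$ is $I$-torsion for $q<i$. The spectral sequence $H^p_I(H^q_J(M))\Rightarrow H^{p+q}_I(M)$ then shows that the natural map $H^i_I(M)\to H^i_J(M)$ is injective. By naturality, it is enough to show that $H^i_J(\mu_b)$ kills every $I$-torsion element $\xi$ of
$$H^i_J(\oM)=\varinjlim_s M/(J_sM+U).$$
Such an element is represented, for suitable $s$ and $l$, by some $m\in M$ with $I^lm\subseteq J_sM+U$. The module $V=(Rm+U+J_sM)/J_sM$ has support in $\Supp(U/J_sU)\cup\Supp(M/IM)$, so $\dim V<d-i$. By the observation, $bm\in J_sM$. Hence $H^i_J(\mu_b)(\xi)=0$.

The last assertion holds because the multiplication by $b$ on $\oM$ factors through $\mu_b$.
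\end{proof}

For $p$-standard elements we factor through a complex of Cousin type. The filtration $D_j$ in the proof is Deligne's d\'ecalage \cite[1.3]{D} of the filtration by dimension of support.

\begin{lemma}\label{cousin}
There is a morphism $\alpha:\oM\to L$ in $D^+(R)$ such that $H^i_I(L)=0$ for all $i<t$ and $\mu_a$ factors through $\alpha$ for every $a\in\fa(M)$.
\end{lemma}

\begin{proof}
Put $\fa_j=\Ann H^j_\fm(M)$. We first recall why, for every prime ideal $\fp$,
\begin{equation}\label{local}
\fa_jH^q_{\fp R_\fp}(M_\fp)=0\quad\text{if }q+\dim R/\fp=j.
\end{equation}
Choose a prime $\fP\supseteq\fp\widehat R$ with $\dim\widehat R/\fP=\dim R/\fp$. The map $R_\fp\to\widehat R_\fP$ is faithfully flat with closed fibre of dimension zero. So $H^q_{\fp R_\fp}(M_\fp)$ embeds in $H^q_{\fP\widehat R_\fP}(\widehat M_\fP)$. Write $\widehat R$ as a quotient of a regular local ring $Q$ of dimension $c$. By local duality, the latter module is the Matlis dual of $\Ext^{c-j}_Q(\widehat M,Q)_\fP$, and $\fa_j$ kills $\Ext^{c-j}_Q(\widehat M,Q)$. This proves \eqref{local}.

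Let $(E,\partial)$ be the minimal injective resolution of $M$, and $F_e$ the subcomplex of all $v$ with $\dim Rv\le e$. Thus $F_e=0$ for $e<0$ and $F_e=E$ for $e\ge d$. By the structure of injective modules, localization gives
$$F_e/F_{e-1}\cong\bigoplus_{\dim R/\fp=e}\Gamma_{\fp R_\fp}(E_\fp).$$
Define subcomplexes $D_j$ and $B_j$ of $E$ by
$$D_j^q=\{v\in F^q_{j-q}\mid\partial v\in F^{q+1}_{j-q-1}\},\qquad B_j^q=F^q_{j-q-1}+\partial F^{q-1}_{j-q}.$$
Then $D_{j-1}\subseteq B_j\subseteq D_j$, $D_{-1}=0$ and $\bigcup_jD_j=E$. The complex $L_j=D_j/B_j$ has terms
$$L_j^q=H^q(F_{j-q}/F_{j-q-1})\cong\bigoplus_{\dim R/\fp=j-q}H^q_{\fp R_\fp}(M_\fp).$$
So $\fa_jL_j=0$ by \eqref{local}, and $L_j=0$ for $j>d$ by Grothendieck's vanishing theorem.

The complex $B_j/D_{j-1}$ is exact. Indeed, let $v+\partial w$ represent a cocycle, where $v\in F^q_{j-q-1}$ and $w\in F^{q-1}_{j-q}$. Then $\partial v\in D^{q+1}_{j-1}\subseteq F^{q+1}_{j-q-2}$, so $v\in D^q_{j-1}$, while $w\in B_j^{q-1}$. Thus the cocycle is a coboundary. Consequently we have exact triangles
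$$D_{j-1}\longrightarrow D_j\longrightarrow L_j\longrightarrow D_{j-1}[1].$$
They show that $D_d\to E$ is a quasi-isomorphism, hence so is the inclusion $M\to D_d$. By induction on $j$, they also show that $\fa_0\cdots\fa_j$ kills $\Hom_{D^+(R)}(D_j,M)$.

Put $L=L_d$. As $U\subseteq D^0_{d-1}$, the map of complexes $M\to D_d\to L$ induces a map $\alpha:\oM\to L$. In the exact sequence
$$\Hom_{D^+(R)}(L,M)\longrightarrow\Hom_R(M,M)\longrightarrow\Hom_{D^+(R)}(D_{d-1},M)$$
the last term is killed by $\fa(M)$. So for $a\in\fa(M)$ there is $\beta:L\to M$ such that the composite $M\to\oM\overset{\alpha}{\to}L\overset{\beta}{\to}M$ is the multiplication by $a$. Since $\beta\alpha$ is a morphism between modules, it is a module homomorphism, and therefore $\beta\alpha=\mu_a$.

Finally, a summand $H^q_{\fp R_\fp}(M_\fp)$ of $L^q$ is $I$-torsion if $I\subseteq\fp$, and otherwise some element of $I$ acts bijectively on it. In both cases it is $\Gamma_I$-acyclic, so $H^i_I(L)=H^i(\Gamma_I(L))$. If $\Gamma_I(L^q)\ne0$, there is $\fp\in\Supp(M/IM)$ with $\dim R/\fp=d-q$, whence $q\ge t$. Thus $H^i_I(L)=0$ for $i<t$.
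\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
In all three cases $x\in\fb(M)$, so $xU=0$. As $x$ is a parameter element, $\dim(0:_Mx)<d$. Hence $0:_Mx=U$ and we have the sequence \eqref{mu}. Assertion (i) now follows from Lemma \ref{ghost}, and (iii) from Lemma \ref{ghost} and Corollary \ref{product}.

For (ii), write $x=a+b_1c_1+\cdots+b_rc_r$ with $a\in\fa(M)$ and $b_l,c_l\in\fb(M)$. Let $\mu_a=\beta\alpha$ as in Lemma \ref{cousin}. Then $\mu_x$ is the composite
$$\oM\xrightarrow{(\alpha,c_1,\ldots,c_r)}L\oplus\oM^r\xrightarrow{(\beta,\mu_{b_1},\ldots,\mu_{b_r})}M.$$
By Lemmas \ref{ghost} and \ref{cousin}, both arrows induce zero on $H^j_I$ for all $j<t$. For $i<t-1$, Proposition \ref{factor} therefore gives a section of the connecting homomorphism over all of $H^{i+1}_I(\oM)$.
\end{proof}

\section{The sharpness of the exponents}

Let $R=K[[u_1,\ldots,u_d]]$ with $d\ge2$, put $u=u_1$ and $v=u_2$, and fix $s\ge n\ge1$. For a nonzero vector $g$ of power series, $o(g)$ denotes its $\fm$-adic order and $g^*$ its homogeneous component of degree $o(g)$.

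Let $\pi:F\to\fm^n$ and $\rho:G\to\fm^{n+s}$ be minimal free covers. Put $\Omega=\ker\rho$ and $\Omega'=\Omega\cap\fm^{n+1}G$, and define
$$M=\{(f,g)\in F\oplus G\mid\pi(f)=\rho(g)\}\big/(0\oplus\Omega').$$
With $A=\fm^n/\fm^{n+s}$, the projection to $F$ gives an exact sequence
$$0\longrightarrow\Omega/\Omega'\longrightarrow M\longrightarrow F\longrightarrow A\longrightarrow0.$$
Since $\Omega\subseteq\fm G$, the module $\Omega/\Omega'$ is killed by $\fm^n$. Hence $\dim M=d$ and
$$H^0_\fm(M)=\Omega/\Omega',\qquad H^1_\fm(M)\cong A,\qquad H^j_\fm(M)=0\quad(1<j<d).$$

Let $0\ne x\in\fm$. The kernel of $M/xM\to F/xF$ has finite length, and $F/xF$ has positive depth. So this kernel is $H^0_\fm(M/xM)$. It consists of the classes $[xf,g]$ of the pairs $(xf,g)$ with $x\pi(f)=\rho(g)$. Under the identification $H^1_\fm(M)=A$, the connecting homomorphism is
$$\delta[xf,g]=\pi(f)+\fm^{n+s}.$$
We shall also use the homomorphism
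$$\theta:H^0_\fm(M/xM)\longrightarrow G/(xG+\fm^{n+1}G)$$
which sends $[xf,g]$ to the class of $g$.

\begin{lemma}\label{obstruction}
Let $1\le k\le s$ and $p=n+s-k$, so that $0:_A\fm^k=\fm^p/\fm^{n+s}$.

\noindent{\rm(i)} If $o(x)=n$ and $k\le n$, then no preimage under $\delta$ of the class of $u^p$ is killed by both $u^k$ and $v^k$.

\noindent{\rm(ii)} If $n\le o(x)<n+k$, then $\delta$ has no section over $0:_A\fm^k$.
\end{lemma}

\begin{proof}
Suppose that $\delta[xf,g]$ is the class of $u^p$. Then $\pi(f)$ has order $p$, so $\rho(g)$ has order $o(x)+p$. As $\rho(\fm^eG)=\fm^{n+s+e}$ for all $e\ge0$, we get
\begin{equation}\label{order}
g\ne0\quad\text{and}\quad o(g)\le o(x)-k.
\end{equation}

(i) If $u^k$ and $v^k$ kill $[xf,g]$, then applying $\theta$ shows that $u^kg$ and $v^kg$ lie in $xG+\fm^{n+1}G$. They have order at most $n$ by \eqref{order}. So $x^*$ divides both $u^kg^*$ and $v^kg^*$, and therefore it divides $g^*$. This is impossible, since $x^*$ has degree $n$ and $g^*\ne0$ has degree less than $n$.

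(ii) If $o(x)=n$, this follows from (i) with $k=1$. Let $o(x)>n$, so that $\theta$ takes values in $G/\fm^{n+1}G$. Suppose that $\sigma$ is a section, and write $\sigma(u^{p-j}v^j+\fm^{n+s})=[xf_j,g_j]$ for $0\le j\le p$. Since $\theta\sigma$ is $R$-linear,
$$vg_j\equiv ug_{j+1}\pmod{\fm^{n+1}G}\qquad(0\le j<p).$$
By \eqref{order}, $e=o(g_0)$ is less than $n$. Let $g_j'$ be the homogeneous component of degree $e$ of $g_j$. Comparing the components of degree $e+1\le n$ gives $vg_j'=ug_{j+1}'$, hence $v^pg_0'=u^pg_p'$. Thus $u^p$ divides $g_0'\ne0$, which contradicts $e<n\le p$.
\end{proof}

\begin{lemma}\label{uniform}
If $s=n$, then $\fm^{n+1}H^0_\fm(M/xM)=0$ for every nonzero $x\in\fm$.
\end{lemma}

\begin{proof}
Let $[xf,g]\in H^0_\fm(M/xM)$ and $y\in\fm^{n+1}$. We first find $g'\in G$ with $\rho(g')=y\pi(f)$ and $xg'\in\fm^{n+1}G$. If $y\pi(f)=0$, take $g'=0$. Otherwise $e=o(y\pi(f))-2n$ is positive, and we choose $g'\in\fm^eG$ with $\rho(g')=y\pi(f)$. Since $x\pi(f)=\rho(g)\in\fm^{2n}$, we have
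$$o(x)+e=o(y)+o(x\pi(f))-2n\ge n+1,$$
as wanted. Now $yg-xg'$ lies in $\Omega\cap\fm^{n+1}G=\Omega'$. The equality
$$y(xf,g)=x(yf,g')+(0,yg-xg')$$
then shows that $y[xf,g]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The ``if'' parts of (i) and (ii) follow from Theorem \ref{A}. For the rest, let first $i=0$ and take the module $M$ above. The ``only if'' part of (i) follows from Lemma \ref{obstruction}(i).

For (ii) we use the finite length case of Miyata's argument \cite{Mi}. Let $X$, $Y$ and $Z$ be the annihilators of $\fm^k$ in $H^0_\fm(M)$, $H^0_\fm(M/xM)$ and $A$, respectively. As $x\in\fm^n$, the sequence \eqref{ses} gives an exact sequence
$$0\longrightarrow\Hom_R(Z,X)\longrightarrow\Hom_R(Z,Y)\longrightarrow\Hom_R(Z,Z).$$
If $Y\cong X\oplus Z$, a count of lengths shows that the last map is surjective. Then $\delta$ has a section over $Z$, and $x\in\fm^{n+k}$ by Lemma \ref{obstruction}(ii).

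Suppose that $d=2$ and $s=n$. For every system of parameters $x_1,x_2$ we have $0:_Mx_1\subseteq H^0_\fm(M)$ and $0:_{M/x_1M}x_2\subseteq H^0_\fm(M/x_1M)$. So $\fm^{n+1}\subseteq\fb(M)$ by Lemma \ref{uniform}.

It remains to treat $1\le i\le d-2$. Put $M^{(0)}=M$, and for $1\le j\le i$ choose exact sequences $0\to M^{(j)}\to P_j\to M^{(j-1)}\to0$ with $P_j$ finitely generated and free. Then $H^0_\fm(M^{(j)})=0$ and $H^q_\fm(M^{(j)})\cong H^{q-1}_\fm(M^{(j-1)})$ for $1\le q<d$. So $M^{(i)}$ has the required local cohomology. It has dimension $d$, being nonzero and torsion-free. In the exact sequence
\begin{multline*}
0\to0:_{M^{(j-1)}}x\to M^{(j)}/xM^{(j)}\to P_j/xP_j\\
\to M^{(j-1)}/xM^{(j-1)}\to0,
\end{multline*}
the first term has finite length and $P_j/xP_j$ has depth $d-1>j$. Hence
$$H^j_\fm(M^{(j)}/xM^{(j)})\cong H^{j-1}_\fm(M^{(j-1)}/xM^{(j-1)}),$$
and so $H^i_\fm(M^{(i)}/xM^{(i)})\cong H^0_\fm(M/xM)$. The exactness of \eqref{layer} amounts to an equality of lengths. Therefore both (i) and (ii) depend only on the isomorphism classes of the three local cohomology modules involved, and they pass from $M$ in degree $0$ to $M^{(i)}$ in degree $i$.
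\end{proof}

\section{Some applications}

By \eqref{kill}, Theorem \ref{A} can be iterated without increasing $n$. Parts (ii) and (iii) of the first corollary were proved in \cite[Corollaries 4.2 and 4.4]{CQ1} for $k\le n$ and sequences in $\fa^{2n}$.

\begin{corollary}\label{sequence}
Let $M$ be a finitely generated module over a Noetherian ring $R$, $\fa$ an ideal, and $n,t$ positive integers with $\fa^nH^i_\fa(M)=0$ for all $i<t$. Let $x_1,\ldots,x_j$, with $j\le t$, be an $\fa$-filter regular sequence of $M$ in $\fa^{n+1}$, and put $M_j=M/(x_1,\ldots,x_j)M$.

\noindent{\rm(i)} $\fa^nH^i_\fa(M_j)=0$ for all $i<t-j$.

\noindent{\rm(ii)} If $k\ge1$ and $x_1,\ldots,x_j\in\fa^{n+k}$, then
$$\Hom_R(R/\fa^k,M_j)\cong\bigoplus_{i=0}^j\Hom_R(R/\fa^k,H^i_\fa(M))^{\binom ji}.$$

\noindent{\rm(iii)} $\Ass M_j\cap V(\fa)=\bigcup_{i=0}^j\Ass H^i_\fa(M)$.
\end{corollary}

\begin{proof}
Assertion (i) follows from \eqref{kill} by induction on $j$. We prove (ii) by induction too, the case $j=0$ being clear. By (i), the module $M_1$ satisfies the hypothesis with $t-1$ in place of $t$. So
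$$\Hom_R(R/\fa^k,M_j)\cong\bigoplus_{i=0}^{j-1}\Hom_R(R/\fa^k,H^i_\fa(M_1))^{\binom{j-1}i},$$
and it remains to apply \eqref{iso} to each summand. For (iii), take $k=1$ in (ii) and use the equality $\Ass\Hom_R(R/\fa,N)=\Ass N\cap V(\fa)$, valid for every $R$-module $N$.
\end{proof}

Let now $(R,\fm)$ be local and $\fq=(x_1,\ldots,x_d)$ a parameter ideal of $M$. The system $x_1,\ldots,x_d$ is standard if $\fq H^i_\fm(M/(x_1,\ldots,x_j)M)=0$ whenever $i+j<d$ (see \cite{T}). The index of reducibility of $\fq$ on $M$ is $\dim_{R/\fm}\Soc(M/\fq M)$. Its constancy for $\fq$ in a high power of $\fm$ is due to S. Goto and H. Sakurai \cite{GS} in the Buchsbaum case, and to Cuong and H.L. Truong \cite{CT} in the generalized Cohen-Macaulay case. The two assertions below were known for $\fq\subseteq\fm^{2n}$ and $k\le n$ (see \cite[Section 4]{QS} and \cite[Corollary 4.3]{CQ1}).

\begin{corollary}\label{index}
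Let $M$ be a generalized Cohen-Macaulay module of dimension $d>0$, and $n$ a positive integer with $\fm^nH^i_\fm(M)=0$ for all $i<d$.

\noindent{\rm(i)} Every system of parameters of $M$ in $\fm^{n+1}$ is standard.

\noindent{\rm(ii)} For every $k\ge1$ and every parameter ideal $\fq\subseteq\fm^{\max\{n+1,k\}}$ of $M$,
$$\ell_R\big((\fq M:_M\fm^k)/\fq M\big)=\sum_{i=0}^d\binom di\ell_R(0:_{H^i_\fm(M)}\fm^k).$$
In particular, every parameter ideal in $\fm^{n+1}$ has index of reducibility
$$\sum_{i=0}^d\binom di\dim_{R/\fm}\Soc(H^i_\fm(M)).$$
For all $d\ge2$ and $n,k\ge1$, the exponents in {\rm(i)} and {\rm(ii)} are the least possible.
\end{corollary}

\begin{proof}
Assertion (i) follows from Corollary \ref{sequence}(i). Put $\lambda_i(N)=\ell_R(0:_{H^i_\fm(N)}\fm^k)$ for a finitely generated module $N$. If $x\in\fm^n$ is a parameter element of $M$, then \eqref{ses} gives
\begin{equation}\label{lengths}
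\lambda_i(M/xM)\le\lambda_i(M)+\lambda_{i+1}(M)\qquad(i<d).
\end{equation}
If $x\in\fm^{\max\{n+1,k\}}$, then equality holds by Theorem \ref{A}(i), and $M/xM$ satisfies the hypothesis with the same $n$ by \eqref{kill}. So (ii) follows by induction on $d$, the formula being trivial in dimension zero.

For the sharpness, let $M$ be the module constructed at the beginning of Section 4, with $s=n$, and let $x=u_1^n$. Then $\delta:H^0_\fm(M/xM)\to A$ is surjective. By Lemma \ref{obstruction}(i) with $k=n$, the ideal $(u_1^n,u_2^n)$ does not kill $H^0_\fm(M/xM)$. So $u_1^n,\ldots,u_d^n$ is not standard.

Let $k\le n$ and $\fq=(x,u_2^l,\ldots,u_d^l)\subseteq\fm^n$ with $l$ large. By (ii), applied to the generalized Cohen-Macaulay module $M/xM$,
$$\ell_R\big((\fq M:_M\fm^k)/\fq M\big)=\sum_{i=0}^{d-1}\binom{d-1}i\lambda_i(M/xM).$$
This is less than $\sum_{i=0}^d\binom di\lambda_i(M)$, because \eqref{lengths} is strict for $i=0$ by Theorem \ref{C}(i).

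Finally, for $k>n$ take instead $M=R=K[[u_1,\ldots,u_d]]$ and $\fq=(u_1^{k-1},\ldots,u_d^{k-1})$. By Matlis duality, the left side of the formula in (ii) is $\ell_R(R/(\fq+\fm^k))$. The right side is $\ell_R(R/\fm^k)$, which is larger.
\end{proof}

For an arbitrary finitely generated module over a quotient of a Cohen-Macaulay local ring, Cuong and Quy \cite[Theorem 3.2]{CQ3} proved that all systems of parameters with $x_j\in\fb(M/(x_{j+1},\ldots,x_d)M)^3$ for every $j$ have the same index of reducibility. They call it the stable value of $M$. Theorem \ref{B}(iii), combined with an exchange argument like theirs, shows that one factor $\fb$ and one factor $\fm$ suffice.

\begin{corollary}
Let $(R,\fm)$ be a quotient of a Cohen-Macaulay local ring, $M$ a finitely generated $R$-module of dimension $d>0$, and $\fc$ an $\fm$-primary ideal. Up to isomorphism, the module $\Hom_R(R/\fc,M/(x_1,\ldots,x_d)M)$ is the same for all systems of parameters of $M$ satisfying
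\begin{equation}\label{system}
x_j\in\fc\,\fb(M/(x_{j+1},\ldots,x_d)M)\qquad(1\le j\le d).
\end{equation}
For $\fc=\fm$, the index of reducibility of every such system is the stable value of $M$.
\end{corollary}

\begin{proof}
We use induction on $d$. The case $d=1$ is Theorem \ref{B}(iii) with $I=\fm$ and $i=0$. Let $d>1$, and let $x_1,\ldots,x_d$ and $x'_1,\ldots,x'_d$ satisfy \eqref{system}.

The assumption on $R$ gives $\dim R/\fb(N)\le\dim R/\fa(N)<\dim N$ for every finitely generated module $N$ of positive dimension (see \cite{CC} and \cite[Remark 2.2]{CQ3}). Hence, if $N$ and $N'$ have the same positive dimension, $\fc\,\fb(N)\fb(N')$ contains a common parameter element of $N$ and $N'$. We can therefore choose $y_{d-1},\ldots,y_1$ successively so that $y_1,\ldots,y_{d-1}$ is a system of parameters satisfying \eqref{system} for both $M/x_dM$ and $M/x'_dM$.

Put $P=M/(y_1,\ldots,y_{d-1})M$. By the inductive hypothesis for $M/x_dM$,
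$$\Hom_R(R/\fc,M/(x_1,\ldots,x_d)M)\cong\Hom_R(R/\fc,P/x_dP),$$
and likewise for $x'_1,\ldots,x'_d$. Now $\dim P=1$, and $\fb(M)\subseteq\fb(P)$ by the definition of these ideals. So $x_d$ and $x'_d$ are parameter elements of $P$ in $\fc\,\fb(P)$, and the case $d=1$ completes the induction. The last assertion follows because the systems which define the stable value satisfy \eqref{system} with $\fc=\fm$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} M. Brodmann and R. Y. Sharp, {\it Local cohomology: an algebraic introduction with geometric applications}, Cambridge University Press, 1998.
\bibitem{C} N. T. Cuong, $p$-standard systems of parameters and $p$-standard ideals in local rings, {\it Acta Math. Vietnam.}, 20(1995), 145-161.
\bibitem{CC} N. T. Cuong and D. T. Cuong, Local cohomology annihilators and Macaulayfication, {\it Acta Math. Vietnam.}, 42(2017), 37-60.
\bibitem{CQ1} N. T. Cuong and P. H. Quy, A splitting theorem for local cohomology and its applications, {\it J. Algebra}, 331(2011), 512-522.
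\bibitem{CQ2} N. T. Cuong and P. H. Quy, On the structure of finitely generated modules and the unmixed degrees, arXiv:1612.07638.
\bibitem{CQ3} N. T. Cuong and P. H. Quy, On the index of reducibility of parameter ideals: the stable and limit values, arXiv:1903.01315.
\bibitem{CST} N. T. Cuong, P. Schenzel and N. V. Trung, Verallgemeinerte Cohen-Macaulay-Moduln, {\it Math. Nachr.}, 85(1978), 57-73.
\bibitem{CT} N. T. Cuong and H. L. Truong, Asymptotic behavior of parameter ideals in generalized Cohen-Macaulay modules, {\it J. Algebra}, 320(2008), 158-168.
\bibitem{D} P. Deligne, Th\'eorie de Hodge II, {\it Publ. Math. IH\'ES}, 40(1971), 5-57.
\bibitem{GS} S. Goto and H. Sakurai, The equality $I^2=QI$ in Buchsbaum rings, {\it Rend. Sem. Mat. Univ. Padova}, 110(2003), 25-56.
\bibitem{Mi} T. Miyata, Note on direct summands of modules, {\it J. Math. Kyoto Univ.}, 7(1967), 65-69.
\bibitem{NS} U. Nagel and P. Schenzel, Cohomological annihilators and Castelnuovo-Mumford regularity, {\it Contemp. Math.}, 159(1994), 307-328.
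\bibitem{QS} P. H. Quy and K. Shimomoto, $F$-injectivity and Frobenius closure of ideals in Noetherian rings of characteristic $p>0$, arXiv:1601.02524.
\bibitem{Sch} P. Schenzel, {\it Dualisierende Komplexe in der lokalen Algebra und Buchsbaum-Ringe}, Lecture Notes in Math. 907, Springer-Verlag, 1982.
\bibitem{ST} K. Shultis and P. Thompson, Reducibility of parameter ideals in low powers of the maximal ideal, arXiv:1911.06004.
\bibitem{T} N. V. Trung, Toward a theory of generalized Cohen-Macaulay modules, {\it Nagoya Math. J.}, 102(1986), 1-49.
\end{thebibliography}
\end{document}
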